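\documentclass{amsart}

\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Sums, ratios and four pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnev asked how many points can be covered by each of four pencils of $n$
lines with non-collinear centers. The question includes that of finding dense
graphs with few sums and few ratios along the edges. We construct pencils with
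$n^{3/2+(\log\log n)^{-2-\eps}}$ such points, where earlier examples exceeded
$n^{3/2}$ only by a power of $\log n$, and we lower the exponent in the upper
bound from $11/6$ to $9/5$. We show that an upper bound $n^{3/2+o(1)}$ would
improve the Odlyzko--Serre bound for discriminants. For square roots of
rationals of polynomial height we find the exponent in the
Erd\H{o}s--Szemer\'edi sum-product problem along graphs, at every density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sum-product problems along graphs}
Let $G$ be a graph with $m$ edges whose vertex set $\A$ consists of $n$ nonzero
reals. We write $\A+_G\A$, $\A\cdot_G\A$ and $\A/_G\A$ for the sets of sums,
products and ratios of adjacent vertices. Erd\H{o}s and Szemer\'edi \cite{ES}
conjectured that a graph with $m\geq n^{1+c}$ edges has $m^{1-o(1)}$ sums or
products. Alon, Ruzsa and Solymosi \cite{ARS,ARS2} disproved this. They also
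found graphs with $\Omega(n^{3/2})$ edges and only $O(n)$ sums and ratios. Their
work was prompted by the following question, in which a \emph{pencil} is a set
of lines through a common point, its \emph{center}.

\begin{problem}[Rudnev]\label{rudnev}
Four pencils of at most $n$ lines are given in the real projective plane. Their
centers are distinct and not collinear. Call a point \emph{rich} if it lies on a
line of every pencil. What is the largest possible number, $f(n)$, of rich
points?
\end{problem}

The level lines of $x$, $y$, $x+y$ and $x/y$ form four such pencils, so the
graphs above give $f(n)=\Omega(n^{3/2})$. Chang and Solymosi \cite{CS} proved
$f(n)=O(n^{2-\delta})$ for some $\delta>0$. The best bounds we know of are due to
Roche-Newton and Warren \cite{RNW}: for some $c>0$,
$$
f(n)=\Omega(n^{3/2}\log^c n)\quad\text{and}\quad f(n)=O(n^{11/6}).
$$

We improve both. For every $\eps>0$ and all large $n$,
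\begin{equation}\label{main}
n^{3/2+(\log\log n)^{-2-\eps}}\leq f(n)\leq O(n^{9/5}).
\end{equation}
The lower bound is Theorem \ref{construction}. The upper bound is Theorem
\ref{upper}, which also gives the exponent $25/14$ when no three centers are
collinear, and leads to a new sum-ratio estimate along graphs.

We do not determine the exponent of $f(n)$, and the gain over $n^{3/2}$ in
(\ref{main}) falls short of a fixed power of $n$. Theorem \ref{discriminant}
shows that such a power cannot be ruled out without a bound for discriminants
stronger than the one Serre obtained from the Generalized Riemann Hypothesis.
For numbers of polynomial height we do find the exponents, both in Problem
\ref{rudnev} and in the problem of Erd\H{o}s and Szemer\'edi (Theorem
\ref{height}).

The notation $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ has its usual
meaning, and logarithms are natural.

\section{Ratios}

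The construction starts from solutions of $a+b=c$ in which each term is
divisible by many primes from a fixed pool. We multiply these solutions by a set
of scalars that is almost invariant under the pool. The ratios do not change,
and the choice of the prime divisors can hardly be read off from the scaled
terms. There is a gain when the pool is large compared with the size of its
primes, so we work in number fields with many small primes.

Several ingredients have appeared before. Erd\H{o}s, Stewart and Tijdeman
\cite{EST} and Konyagin and Soundararajan \cite{KS} counted solutions with smooth
terms in their work on unit equations. Products of an additive and a
multiplicative structure occur in \cite{BW} and in \cite{RNW}. Number fields of
large degree were used in OpenAI's counterexample to the unit distance conjecture
(see \cite{Remarks}), in Sawin's version of it \cite{Sawin}, which allows primes
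of residue degree two, and in the disproof of the real sum-product conjecture
\cite{BSSZ}. Those papers use class field towers. We need far more small primes,
and we get them by letting the root discriminant grow.

\subsection{Fields with many small primes}
For a number field $F$ of degree $d$, let $\cO$ be its ring of integers and
$\Delta$ the absolute value of its discriminant. Let $\|\alpha\|$ be the largest
absolute value of a conjugate of $\alpha$, and put
$B(T)=\{\alpha\in\cO:\|\alpha\|\leq T\}$.

\begin{lemma}\label{fields}
If $d>1$ is a power of $3$, then there is a field $F\subset\R$ of degree $d$ with
$\Delta\leq(6d)^d$, in which every prime $\ell\equiv3\pmod4$, $\ell>3$, has
$(d-1)/2$ prime divisors of norm $\ell^2$.
\end{lemma}

{\em Proof:} The ring class field of the order $\Z+3d\,\Z[i]$ is an abelian
extension of $\Q(i)$ of degree $2d$, with conductor dividing $3d$. It is Galois
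over $\Q$, and complex conjugation $\sigma$ acts on its Galois group over $\Q(i)$
by inversion \cite[Theorem 7.24 and \S9]{Cox}. Let $L$ be its subfield of degree
$d$ over $\Q(i)$. Then $\mathrm{Gal}(L/\Q)=V\rtimes\langle\sigma\rangle$, where
$V$ is abelian of odd order $d$. Put $F=L\cap\R$. By the conductor-discriminant
formula the discriminant of $L$ is at most $4^d(3d)^{2d}$ in absolute value, and
it is divisible by $\Delta^2$.

The prime $\ell$ is unramified in $L$ and inert in $\Q(i)$, so its Frobenius has
the form $v\sigma$ with $v\in V$. If we identify the cosets of
$\langle\sigma\rangle$ with $V$, it acts on them by $x\mapsto vx^{-1}$. This
permutation has one fixed point and $(d-1)/2$ cycles of length two, and these
cycles correspond to primes of $F$ of norm $\ell^2$. \qed

\medskip
The following estimates are standard.

\begin{lemma}\label{count}
Let $F$ be a number field of degree $d$, and let $\fr n\subset\cO$ be a nonzero
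ideal.
\begin{itemize}
\item[(a)] $|B(T)|\geq T^d\Delta^{-1/2}$.
\item[(b)] If $T^d\geq\Nm\fr n$, then a residue class modulo $\fr n$ has at most
$(3T)^d/\Nm\fr n$ elements in $B(T)$.
\item[(c)] There is a nonzero $\gamma\in\fr n$ with
$\|\gamma\|^d\leq\Delta^{1/2}\Nm\fr n$.
\item[(d)] For $Z\geq3$, at most $eZ(1+\log Z)^d$ nonzero ideals have norm at
most $Z$.
\item[(e)] For $Y\geq3$, the ideal $\fr n$ has at most $O(d\log Y)^d$ generators
in $B(Y)$.
\end{itemize}
\end{lemma}

{\em Proof:} Parts (a) and (c) follow from the theorems of Blichfeldt and
Minkowski. In (b), two elements of the class are at distance at least
$(\Nm\fr n)^{1/d}$ in the norm $\|\cdot\|$, and we compare volumes. For (d), the
number of ideals is at most $Z^{1+\delta}\zeta(1+\delta)^d$, and we take
$\delta=1/\log Z$. In (e), the conjugates of a generator have absolute values
between $Y^{-d}$ and $Y$. So the integer parts of their logarithms form one of
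$O(d\log Y)^d$ vectors. The quotient of two generators with the same vector lies
in $B(e)$, which has at most $(3e)^d$ elements by (b). \qed

\subsection{Construction}

\begin{theorem}\label{construction}
For every $\eps>0$ and every large $n$ there is a set of at least
$$
n^{3/2+(\log\log n)^{-2-\eps}}
$$
pairs $(x,y)$ of nonzero reals on which each of $x$, $y$, $x+y$ and $x/y$ takes at
most $n$ values.
\end{theorem}

Regarding the pairs as edges, we get a graph on at most $2n$ vertices with
$O(n)$ sums and ratios. Regarding them as points, we get the lower bound in
(\ref{main}).

\medskip
{\em Proof:} For a large power $d$ of $3$, put $\lambda=\log d$ and
$$
Q=\lambda^{3+\eps},\qquad q=Q^2,\qquad
s=\Big\lfloor\frac{dQ}{20\log Q}\Big\rfloor,\qquad
j=\Big\lfloor\frac{s}{8q^{1/3}}\Big\rfloor,\qquad j_0=\lceil d\lambda\rceil.
$$
Choose the largest $d$ for which $10^{4s}\leq n$. Then $\log n=\Theta(s)$ and
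$\log\log n\sim\lambda$. Since $j=\Theta(d\lambda^{1+\eps/3}/\log\lambda)$, every
factor of the form $\exp(O(d\lambda\log\lambda))$ is $e^{o(j)}$. Define $X$ and
$T$ by
$$
n=6^jX^2,\qquad T^d=q^jX.
$$
As $j\log q=o(s)$, we have $X\geq64^s\geq(4q)^{2j}$ for large $n$.

Let $F$ be the field of Lemma \ref{fields}. There are $(1+o(1))Q/(2\log Q)$ primes
$\ell\equiv3\pmod4$ in $(Q,2Q]$. Hence we can choose three disjoint sets
$\cP_1,\cP_2,\cP_3$, each consisting of $s$ prime ideals with norms in $(q,4q]$.
Let $\cP$ be their union.

\smallskip
{\bf Step 1. The solutions.} For $i=1,2,3$ let $\fr u_i$ be a product of $j$
distinct primes from $\cP_i$, and put
$D=\Nm(\fr u_1\fr u_2\fr u_3)\leq(4q)^{3j}$. The conditions
\begin{equation}\label{div}
a\in\fr u_1,\qquad b\in\fr u_2,\qquad a+b\in\fr u_3
\end{equation}
define a subgroup of $\cO^2$ of index at most $D$. One of its cosets contains at
least $|B(T/2)|^2/D$ elements of $B(T/2)^2$. Taking differences and using Lemma
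\ref{count}(a), we find that (\ref{div}) has at least
\begin{equation}\label{all}
\frac{T^{2d}}{(24d)^dD}
\end{equation}
solutions in $B(T)^2$.

Call a solution \emph{bad} if one of the three conditions remains true when
$\fr u_i$ is replaced by $\fr u_i\fr e$, where $\fr e$ is a product of $j_0$ primes
from $\cP$, with repetitions allowed. The number of products of at most $j_0$
primes from $\cP$ is $\binom{3s+j_0}{j_0}\leq Q^{j_0}$. Fix $i$ and $\fr e$. Choose
first the term that lies in $\fr u_i\fr e$, and then one of the other two terms,
whose residue modulo the product of the other two ideals is now fixed. Two
applications of Lemma \ref{count}(b) show that there are at most
$(6T)^{2d}/(Dq^{j_0})$ choices. So at most $3(6T)^{2d}/(DQ^{j_0})$ solutions are
bad, which is less than half of (\ref{all}).

In a solution that is not bad, the three terms are nonzero, and
\begin{equation}\label{factor}
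(a)=\fr u_1\fr e_1\fr a_1,\qquad (b)=\fr u_2\fr e_2\fr a_2,\qquad
(a+b)=\fr u_3\fr e_3\fr a_3.
\end{equation}
Here each $\fr e_i$ is a product of fewer than $j_0$ primes from $\cP$, and each
$\fr a_i$ is prime to $\cP$ and has norm at most $(2T)^d/q^j=2^dX$.

Each $\fr u_i$ can be chosen in $\binom sj\geq(8q^{1/3})^j$ ways. The number of
tuples $(\fr u_1,\fr u_2,\fr u_3,a,b)$ in which the solution is not bad is
therefore at least
$$
(512q)^j\,\frac{q^{2j}X^2}{(4q)^{3j}}\,e^{-o(j)}=8^jX^2e^{-o(j)}.
$$
There are at most $Q^{3j_0}=e^{o(j)}$ triples $(\fr e_1,\fr e_2,\fr e_3)$, and we
fix the most popular one. After this, $(a,b)$ determines the ideals $\fr u_i$ by
(\ref{factor}). We can thus select a set $\Lambda$ of exactly $n=6^jX^2$ pairs
$(a,b)$ that satisfy (\ref{factor}) with the same $\fr e_1,\fr e_2,\fr e_3$.

\smallskip
{\bf Step 2. The scalars.} Let $\mathcal I_r$ be the set of products of $r$ primes
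from $\cP$, with repetitions allowed, and put $I=|\mathcal I_{3s}|$. From
$|\mathcal I_r|=\binom{3s+r-1}{r}$ we get
$$
I\leq64^s\leq X\quad\text{and}\quad|\mathcal I_{3s+j}|\leq2^jI.
$$
For each $\fr g\in\mathcal I_{3s}$ take an element $\gamma\in\fr g$ as in Lemma
\ref{count}(c). Then $(\gamma)=\fr g\fr h$ with $\Nm\fr h\leq\Delta^{1/2}$. By Lemma
\ref{count}(d) there are $e^{o(j)}$ possibilities for $\fr h$. Fix the most popular
one, and let $\Gamma$ be the set of the corresponding elements $\gamma$. We have
$|\Gamma|\geq Ie^{-o(j)}$. Define
$$
E_0=\{(\gamma a,\gamma b):\gamma\in\Gamma,\ (a,b)\in\Lambda\}.
$$

These pairs are distinct. Indeed, let $(x,y)=(\gamma a,\gamma b)$. The $\cP$-part of
$x/y$ is $\fr u_1\fr e_1/(\fr u_2\fr e_2)$, and it determines $\fr u_1$ because
$\cP_1$ and $\cP_2$ are disjoint. The $\cP$-part of $x$ then determines $\fr g$, and
hence $\gamma$. So $|E_0|=n|\Gamma|$.

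The ratio $x/y$ takes at most $n$ values on $E_0$. The ideal generated by $x$ is
$(\fr g\fr u_1)\fr h\fr e_1\fr a_1$, where $\fr g\fr u_1\in\mathcal I_{3s+j}$ and
$\Nm\fr a_1\leq2^dX$. By Lemma \ref{count}(d) there are at most $2^jIXe^{o(j)}$ such
ideals. Also $\log\|x\|=O(s)$, so by Lemma \ref{count}(e) each of these ideals
accounts for $e^{o(j)}$ values of $x$. The same argument applies to $y$ and to
$x+y$. Thus each of $x$, $y$ and $x+y$ takes at most $M$ values, where
$$
M=2^jIXe^{o(j)}\leq n.
$$

\smallskip
{\bf Step 3. Balancing.} Let $\theta$ be a real transcendental number, and let $E$
be the union of the disjoint dilates $\theta^iE_0$ for $1\leq i\leq n/M$. All four
functions take at most $n$ values on $E$, and
$$
|E|\geq\frac{n^2|\Gamma|}{2M}\geq\frac{n^2e^{-o(j)}}{2^jX}
=n^{3/2}\Big(\frac{\sqrt6}{2}\Big)^je^{-o(j)}.
$$
Since $\sqrt6>2$ and
$j=\Theta(sQ^{-2/3})=\Theta\big(\log n\,(\log\log n)^{-2-2\eps/3}\big)$, the theorem
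follows. \qed

\subsection{Connection to discriminants}
The root discriminant of a field of degree $d$ is $\Delta^{1/d}$. Let $\rho_0$ be
its lower limit over totally real fields as $d\to\infty$. Under the Generalized
Riemann Hypothesis, the Odlyzko--Serre bound gives $\rho_0\geq215.3$ (see
\cite{Od}). A construction in \cite{HMR} gives $\rho_0\leq857.57$. Put
$$
\tau=\int_{-\infty}^{\infty}|t(1+t)|^{-2/3}\,dt
=\frac{3\,\Gamma(1/3)^2}{\Gamma(2/3)}=15.899\ldots
$$

\begin{theorem}\label{discriminant}
If $\rho_0<\tau^2$, then there is a $c>0$ such that $f(n)\geq n^{3/2+c}$ for
infinitely many $n$. Hence the bound $f(n)\leq n^{3/2+o(1)}$ would imply
$\rho_0>252$.
\end{theorem}

{\em Proof:} Take $\rho_0<\rho<\tau^2$, and define $\eta>0$ by
$\tau/\sqrt\rho=e^{15\eta}$. The letter $C$ denotes constants that depend only on
$\rho$. Let $U$ be large in terms of $\rho$. Let $F\subset\R$ be a totally real
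field with $\Delta\leq\rho^d$, whose degree $d$ is large in terms of $U$.

\smallskip
{\bf Step 1. Counting ideals and elements.} The Hadamard product for $\zeta_F$
gives
$$
-\frac{\zeta_F'}{\zeta_F}(\sigma)\leq\frac1\sigma+\frac1{\sigma-1}+\frac12\log\Delta
\qquad(1<\sigma\leq2),
$$
see \cite{Stark}. At $\sigma=1+d^{-1/2}$ the right side is at most $Cd$. Let $S$ be
the set of primes of norm at most $Q$, so that $|S|\leq Qd$. The Euler factors
outside $S$ contribute at most $Cd/\log Q$ to $\log\zeta_F(\sigma)$. This is at most
$\eta d/2$ for a suitable $Q=Q(\rho)$. Consequently, for $u\leq3U$,
\begin{equation}\label{ideals}
\text{at most $e^{(u+\eta)d}$ ideals are prime to $S$ and have norm at most $e^{ud}$.}
\end{equation}

Normalize the absolute values of $F$ so that the product formula holds, and let
$h(\alpha)=\sum_v\log\max(1,|\alpha|_v)$. For a nonzero $S$-integer $\alpha$, let
$\fr a(\alpha)$ be the part of the ideal $(\alpha)$ that is prime to $S$. Its norm is
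the product of $|\alpha|_v$ over $S$ and the infinite places. Let $A(u,J)$ be the set
of nonzero $S$-integers with $\Nm\fr a(\alpha)\leq e^{ud}$ and $h(\alpha)\leq Jd$. We
claim that for $U\leq u\leq3U$ and $J\geq u$,
\begin{equation}\label{sizeA}
e^{(u-C)d}\leq|A(u,J)|\leq e^{(u+C\log J)d}.
\end{equation}
The lower bound follows from Lemma \ref{count}(a). For the upper bound, list the
valuations of $\alpha$ at $S$ and the integer parts of $\log|\alpha|_v$ at the
infinite places. Since $\sum_v|\log|\alpha|_v|=2h(\alpha)$, this is an integer vector
with at most $(Q+1)d$ coordinates and $\ell^1$-norm at most $(3J+1)d$. There are at
most $J^{Cd}$ such vectors. The vector and $\fr a(\alpha)$ determine $\alpha$ up to a
factor in $B(e)$. Now (\ref{ideals}) gives the claim.

\smallskip
{\bf Step 2. The ratios.} We show that for every integral ideal $\fr a$ with
$\Nm\fr a\geq e^{Ud}$, at least $e^{11\eta d}\Nm\fr a$ elements
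$t\in\fr a^{-1}\setminus\{0,-1\}$ satisfy
\begin{equation}\label{goodt}
|\Nm(t)|,\ |\Nm(1+t)|\leq e^{2\eta d},\qquad h(t),\ h(1+t)\leq\log\Nm\fr a+Cd.
\end{equation}
Let $\mu$ be the probability measure on $\R$ with density
$\tau^{-1}|t(1+t)|^{-2/3}$. It is invariant under $t\mapsto1/t$ and $t\mapsto-1-t$, so
$\log|t|$ and $\log|1+t|$ have mean zero. Choose a compact set
$W\subset\R\setminus\{0,-1\}$ with $\mu(W)>e^{-\eta}$, on which both conditional means
are less than $\eta/2$ in absolute value. Let $\mathcal T$ be the set of points of $W^d$
at which $\sum\log|t_v|$ and $\sum\log|1+t_v|$ are at most $\eta d$ in absolute value.
By the law of large numbers, $\mu^d(\mathcal T)\geq e^{-\eta d}/2$. The density of
$\mu^d$ on $\mathcal T$ is at most $\tau^{-d}e^{4\eta d/3}$, so $\mathcal T$ has volume
at least $\tau^de^{-3\eta d}$.

The lattice $\fr a^{-1}\subset\R^d$ has covolume $\Delta^{1/2}/\Nm\fr a$. Hence some
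translate $\mathcal T+z$ contains at least $e^{12\eta d}\Nm\fr a$ of its points, and we
may change $z$ by any lattice vector. A nonzero element of the dual lattice has field
norm at least $\Nm\fr a/\Delta$ in absolute value, and so has Euclidean length at least
$\sqrt d\,e^U/\rho$. By Banaszczyk's theorem \cite{Ban}, the covering radius of a
lattice in $\R^d$ times the length of the shortest nonzero dual vector is at most
$d/2$. We may therefore assume $\sum|z_v|\leq\rho e^{-U}d$. The set $W$ is bounded
away from $0$ and $-1$, so adding $z$ increases $\sum\log|t_v|$ and $\sum\log|1+t_v|$ by
at most $Ce^{-U}d\leq\eta d$. The infinite places contribute at most $Cd$ to the two
heights, and the finite places at most $\log\Nm\fr a$. This proves (\ref{goodt}).

\smallskip
{\bf Step 3. Choice of the scale.} Among all $u\in[U,3U]\cap(2U+\eta\Z)$ and integers
$1\leq i\leq U$, choose the pair that maximizes
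$$
\tfrac1d\log|A(u,4Ui)|-u-\tfrac12|u-2U|-\eta i.
$$
By (\ref{sizeA}), comparison with $(2U,1)$ shows that $|u-2U|$ and $i$ are at most
$C\log U$. So we may also compare with $(u-\eta,i)$ and $(u+2\eta,i+1)$. Writing
$A=A(u,4Ui)$ and $A'=A(u+2\eta,4U(i+1))$, we get
$$
|A(u-\eta,4Ui)|\leq e^{-\eta d/2}|A|\leq|A|/2,\qquad|A'|\leq e^{4\eta d}|A|.
$$
Put $k=\lfloor e^{(u+10\eta)d}\rfloor$. For every $x\in A$ with
$\Nm\fr a(x)>e^{(u-\eta)d}$, take $k$ elements $t$ as in Step 2, chosen to depend only
on $\fr a(x)$, and form the pairs $(x,y)=(x,xt)$. There are at least $k|A|/2$ pairs.
Since $t$ is integral at $S$, it follows from (\ref{goodt}) that $x$, $y$ and $x+y$ all
lie in $A'$. By (\ref{ideals}) there are at most $n=\lceil e^{(u+\eta)d}k\rceil$ ratios,
and $|A'|\leq n$ by (\ref{sizeA}).

As in the proof of Theorem \ref{construction}, take $\lfloor n/|A'|\rfloor$ disjoint
dilates of this set of pairs. We obtain
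$$
f(n)\geq\tfrac14nke^{-4\eta d}=\Omega(n^{3/2}e^{\eta d/2}).
$$
Since $n\leq e^{7Ud}$ and $d$ can be arbitrarily large, the theorem follows. \qed

\section{Arrangements of pencils}

A line through two of the centers misses some other center, so it contains at most
$n$ rich points. We may therefore restrict attention to \emph{proper} rich points,
those that lie on no such line. A proper rich point is determined by any two of its
four lines.

We count pairs of nearby points, as in \cite{Sol} and in the proof of the
Elekes--Szab\'o type bound of Solymosi and Zahl \cite{SZ}. Their bound does not apply
here, because any three pencils encode a group law. Instead, we turn each pair into a
vector in $\R^3$ and use the inequality of Loomis and Whitney \cite{LW}. It states that
if a finite set $V\subset\R^3$ has projections $V_1,V_2,V_3$ along three independent
directions, then $|V|^2\leq|V_1||V_2||V_3|$.

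\begin{theorem}\label{upper}
Consider four pencils with distinct centers $c_1,\ldots,c_4$ and with $n_1,\ldots,n_4$
lines, where $c_1,c_2,c_3$ are not collinear. The number $N$ of proper rich points
satisfies
\begin{equation}\label{five}
N^5=O\big((n_1n_2n_3)^2n_4^3\big).
\end{equation}
In particular $f(n)=O(n^{9/5})$. If no three centers are collinear and all $n_i$ are at
most $n$, then
$$
N=O\big(n^{25/14}\log^{1/14}n\big).
$$
\end{theorem}

{\em Proof:} Since $N\leq n_1n_2$, the bound (\ref{five}) is trivial if $N<6n_4$.
Otherwise put $w=\lfloor N/(6n_4)\rfloor\geq N/(12n_4)$. For $i\leq3$, the set of all
lines through $c_i$ is a circle. Cut it at $w$ points outside the $i$-th pencil, so that
each arc contains at most $\lceil n_i/w\rceil$ lines of the pencil. Call two distinct
lines of the pencil \emph{close} if they belong to the same arc. There are at most
$n_i^2/w$ ordered pairs of close lines.

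Let $\ell$ be a line of the fourth pencil that contains a proper rich point. It avoids
$c_1,c_2,c_3$, and the three systems of arcs cut it into at most $3w$ pieces. In each
piece take the pairs $(p,p')$ of consecutive proper rich points. Summing over $\ell$, we
get at least $N-3wn_4\geq N/2$ pairs. For each of them and each $i\leq3$, the lines
$c_ip$ and $c_ip'$ are close.

Now represent the centers by vectors $c_1,\ldots,c_4\in\R^3$. The points $p$, $p'$ and
$c_4$ are distinct and collinear, so there is a unique $v\in\R^3$ such that
$$
v\text{ represents }p\quad\text{and}\quad v+c_4\text{ represents }p'.
$$
Let $V$ be the set of these vectors. Different pairs give different vectors, so
$|V|\geq N/2$.

Fix $i\leq3$. In the plane $\R^3/\langle c_i\rangle$, the lines $c_ip$ and $c_ip'$ become
distinct one-dimensional subspaces $L$ and $L'$. The conditions $v\in L$ and
$v+c_4\in L'$ have only one solution in this plane. So the projection of $v$ along $c_i$
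is determined by a pair of close lines, and the projection of $V$ along $c_i$ has at most
$n_i^2/w$ elements. The Loomis--Whitney inequality gives
$$
\frac{N^2}{4}\leq\frac{(n_1n_2n_3)^2}{w^3}\leq\frac{12^3(n_1n_2n_3)^2n_4^3}{N^3},
$$
which is (\ref{five}).

Suppose now that no three centers are collinear, that $n_i\leq n$, and that $N\geq6n$. We
may take $c_1,c_2,c_3$ to be the standard basis and $c_4=(1,1,1)$. Each coordinate
projection of $V$ has at most $M=12n^3/N$ elements. Put $t=N/(12M)$. As long as some
axis-parallel line meets the remaining set in a positive number of points less than $t$,
delete these points. At most $3Mt=N/4$ points are deleted, so we are left with a set $V'$
of at least $N/4$ points.

Every value of the first coordinate on $V'$ occurs together with at least $t$ values of
the second. So the first coordinate takes at most $M/t$ values, and the same holds for
the other two. Hence $V'\subset W^3$ for a set $W\subset\R$ with $|W|=O(n^6/N^3)$.

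The lines of the fourth pencil correspond to at most $n$ planes through $0$ and $c_4$,
and these planes cover $V'$. By the Cauchy--Schwarz inequality, at least $N^2/(16n)$ pairs
$(v,v')\in V'\times V'$ lie in a common such plane. For such a pair
$v'=\alpha v+\beta(1,1,1)$, so the three points $(v_i,v_i')\in W\times W$ are collinear.
Elekes and Ruzsa \cite{ER} showed that $W\times W$ contains $O(|W|^4\log|W|)$ collinear
triples. Triples with a repeated point add only $O(|W|^4)$. Therefore
$N^2/n=O(n^{24}N^{-12}\log n)$, as required. \qed

\section{Lower bounds}

\subsection{Sums and ratios}
The next estimate is at least as strong as the bound $\Omega(m^{3/2}/n^{7/4})$ of
\cite{ARS} in the whole range. For $m<n^{33/17}$ it also improves the bound
$\Omega(m^{18/11}/n^2)$ stated there. It exceeds the trivial bound $\sqrt m$ as soon as
$m>n^{8/5}$.

\begin{corollary}
If $|\A|=n$ and $G$ has $m\geq n$ edges, then
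$$
|\A+_G\A|+|\A/_G\A|=\Omega\left(\max\left(\frac{m^{5/4}}{n^{5/4}},\frac{m}{n^{4/5}}\right)\right).
$$
\end{corollary}

{\em Proof:} Let $K$ be the left side. At most $n/2$ edges have sum zero. The others give
at least $m$ proper rich points of the pencils of $x$, $y$, $x+y$ and $x/y$. Taking the
pencil of $x$ as the fourth one in (\ref{five}), we get $m^5=O(n^5K^4)$. Taking that of
$x+y$, we get $m^5=O(n^4K^5)$. \qed

\subsection{Numbers of small height}
The \emph{height} of a rational number is the larger of the absolute values of its
numerator and denominator. An integer of size at most $H$ has $H^{o(1)}$ divisors. This
bound was applied to sums and products along graphs in \cite{AABL}.

\begin{lemma}\label{three}
Let $E$ be a set of pairs $(x,y)$ of nonzero rationals of height at most $H$, on which
$x$, $y$ and $x/y$ take $n_1$, $n_2$ and $n_3$ values. Then
$|E|\leq H^{o(1)}\sqrt{n_1n_2n_3}$.
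\end{lemma}

{\em Proof:} Write $x/y=a/b$ and $x/a=y/b=i/j$ in lowest terms. Put $a_1=\gcd(a,j)$,
$a_0=a/a_1$, $b_1=\gcd(b,j)$ and $b_0=b/b_1$. Then $a_0$ divides the numerator of $x$ and
$b_1$ divides its denominator. So, given $x$, the label $u=(a_0,b_1)$ has $H^{o(1)}$
possible values. The same is true of $u'=(b_0,a_1)$ given $y$, and of $(u,u')$ given $x/y$.

Let $\alpha_u$ be the number of values of $x$ that occur with $u$, and let $\beta_{u'}$ be
the number of values of $y$ that occur with $u'$. The two labels determine $x/y$, so at
most $\min(\alpha_u,\beta_{u'})$ pairs have the labels $(u,u')$. Summing over the at most
$H^{o(1)}n_3$ pairs of labels that occur, we get
$$
|E|\leq\sum\sqrt{\alpha_u\beta_{u'}}
\leq\Big(H^{o(1)}n_3\sum_u\alpha_u\sum_{u'}\beta_{u'}\Big)^{1/2}
\leq H^{o(1)}\sqrt{n_1n_2n_3}. \qed
$$

\begin{theorem}\label{height}
Let $C$ be fixed.
\begin{itemize}
\item[(a)] If the centers and the lines in Problem \ref{rudnev} have integer homogeneous
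coordinates of size at most $n^C$, then there are at most $n^{3/2+o(1)}$ rich points.
\item[(b)] Let $\A$ be a set of $n$ nonzero reals whose squares are rationals of height at
most $n^C$, and let $G$ have $m$ edges. Then
$$
|\A+_G\A|+|\A\cdot_G\A|\geq n^{-o(1)}\max\left(m^{3/4},\frac{m^2}{n^2}\right).
$$
\end{itemize}
\end{theorem}

Both parts are sharp up to the factor $n^{o(1)}$ when $C$ is large. For (a) this follows
from the examples in \cite{RNW}. For (b), the graphs in \cite{ARS2}, whose vertices have
the form $u\sqrt{w/v}$, attain the first term for $n\leq m\leq n^{8/5}$ and the second for
$n^{8/5}\leq m\leq n^2$.

\medskip
{\em Proof:} In (a), a projective transformation with integer entries of size $n^{O(1)}$
turns three of the pencils into those of $x$, $y$ and $x/y$, and Lemma \ref{three}
applies.

In (b), let $K$ be the left side. Lemma \ref{three}, applied to the pairs $(x^2,y^{-2})$
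for the edges $\{x,y\}$, gives $m\leq n^{1+o(1)}K^{1/2}$. It remains to show that
$m\leq n^{o(1)}K^{4/3}$.

An edge with sum zero is determined by its product. If $x/y$ is irrational, then
$(x+y)^2$ is the sum of the rational number $x^2+y^2$ and the irrational number $2xy$,
whose square is rational. Such a decomposition is unique, so the edge is determined by its
sum. These two kinds account for at most $K$ edges.

For any other edge write $x/y=a/b$ in lowest terms and put $c=a+b$. The numbers
$\sigma=(x+y)^2$ and $p=xy$ are nonzero rationals of height $n^{O(1)}$. Write them as
$\sigma_1/\sigma_2$ and $p_1/p_2$ in lowest terms. The fraction $c^2/(ab)=\sigma/p$ is also
in lowest terms, so $ab\mid\sigma_2p_1$ and $c^2\mid\sigma_1p_2$. Factor
$$
a=a_0a_1,\quad b=b_0b_1,\quad c=c_0c_1,\qquad\text{where}\quad
a_1=\gcd(a,\sigma_2),\ \ b_1=\gcd(b,\sigma_2),\ \ c_0=\gcd(c,\sigma_1).
$$
Then $a_0$ and $b_0$ divide $p_1$, and $c_1$ divides $p_2$. Assign to the edge the number
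$$
\kappa=\frac{\sigma a_1b_1}{c_0^2}=\frac{pc_1^2}{a_0b_0},
$$
the projective point $(a_1:b_1:c_0)$, and the line $a_0X+b_0Y=c_1Z$. The point lies on the
line, since $a+b=c$. Both coordinate triples are primitive, so $\kappa$, the point and the
line determine $\sigma$ and $p$, and hence the edge up to sign.

Let $P_\kappa$ and $L_\kappa$ be the sets of points and lines that occur with a given
$\kappa$. By the divisor bound, each sum gives rise to $n^{o(1)}$ choices of $\kappa$ and the
point, and each product to $n^{o(1)}$ choices of $\kappa$ and the line. Thus
$\sum|P_\kappa|$ and $\sum|L_\kappa|$ are at most $n^{o(1)}K$. By the Szemer\'edi--Trotter
theorem \cite{ST}, the number of these edges is
$$
O\Big(\sum_\kappa\big((|P_\kappa||L_\kappa|)^{2/3}+|P_\kappa|+|L_\kappa|\big)\Big)
\leq n^{o(1)}K^{4/3}. \qed
$$

\end{document}
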